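\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]

\def\D{\mathbb{D}}
\def\CF{C_{\rm FB}}

\begin{document}

\begin{center}
{\Large\bf The largest gain from feedback over Gaussian channels}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{8mm}

\begin{center}
{\small {\sc ABSTRACT}} \\
\vspace{4mm}
\begin{minipage}{12.5cm}
Goursat-Volterra transforms with exponential reproducing bases are
used as feedback codes for channels with stationary Gaussian noise.
We find the least upper bound of the feedback capacity over all
channels having a given capacity $C$ without feedback. For one sender
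it equals $\frac12\log(2e^{2C}-1)$. In particular, the half-bit bound
of Cover and Pombra cannot be improved. Moreover, Cover's $2P$
conjecture remains false when $2$ is replaced by any constant. The
problem is solved for every number of senders. The nearly extremal
noises are obtained from non-canonical representations.
\end{minipage}
\end{center}

\vspace{8mm}

\section{Introduction and preliminaries}

Feedback can raise the capacity of a channel with coloured Gaussian
noise, and the size of the gain has been studied since the late 60's.
Let $\CF(P)$ and $C(P)$ be the capacities with and without feedback at
power $P$, measured in nats. Pinsker and Ebert \cite{ebert} showed that
$\CF\le 2C$. Cover and Pombra \cite{cp} proved that the gain is at most
half a bit, that is $\CF\le C+\frac12\log2$. Cover \cite{cover}
conjectured that $\CF(P)\le C(2P)$, and Kim \cite{kim06} disproved
this. Chen and Yanagi \cite{cy} obtained, for every $\lambda>0$,
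\begin{equation}\label{CY}
\CF(P)\le\Big(1+\frac1\lambda\Big)C(\lambda P),\qquad
\CF(P)\le C(\lambda P)+\frac12\log\Big(1+\frac1\lambda\Big).
\end{equation}
The factor two was extended to several senders in \cite{thomas},
\cite{pc} and \cite{ordentlich}. In the other direction, Ihara
\cite{ihara} gave a continuous time channel whose capacity is doubled.
For one sender and a given spectrum, $\CF$ is now well understood, see
\cite{kim10} and the recent papers \cite{fs} and \cite{sxh}. To our
knowledge, however, three questions have remained open. Can the gain
approach half a bit? Does Cover's conjecture hold with a larger
constant? What is the best bound for $\CF$ in terms of $C$? We answer
all three, for any number of senders.

The setting is as follows. There are $K\ge1$ senders, holding
independent messages $W_1,\dots,W_K$, each uniform on a finite set. The
receiver observes
\begin{equation*}
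Y_t=X_1(t)+\cdots+X_K(t)+Z_t,\qquad 1\le t\le n.
\end{equation*}
The noise $Z$ is a centered stationary Gaussian sequence, independent
of $W=(W_1,\dots,W_K)$, whose spectral density is bounded and bounded
away from zero. In a feedback code, $X_j(t)$ is an arbitrary measurable
function of $W_j$ and $Y^{t-1}=(Y_1,\dots,Y_{t-1})$, subject to
$\sum_tE[X_j(t)^2]\le nP_j$. The rate of sender $j$ is $1/n$ times the
logarithm of the number of its messages. Rates are achievable if, as
$n\to\infty$, the receiver can recover $W$ with probability tending to
one. We write $\CF$ for the supremum of the sums of achievable rates,
and $P=P_1+\cdots+P_K$. With $\Gamma_n$ the covariance matrix of
$(Z_1,\dots,Z_n)$, put
\begin{equation*}
C_n(P)=\max_{Q\ge0,\ {\rm tr}\,Q\le nP}\ \frac1{2n}
\log\frac{\det(\Gamma_n+Q)}{\det\Gamma_n}.
\end{equation*}
It is classical that $C_n(P)$ converges to the water-filling value
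$C(P)$, which increases continuously from $0$ to $\infty$ with $P$, and
that $C(P)$ is the largest sum of rates without feedback, see \cite{cp}
and \cite{pc}.

Our results are expressed through the function, defined for $r,u\ge0$,
\begin{equation}\label{psi}
\psi(r,u)=\frac12\log\Big(1+\frac{4\sinh^2r}{u+1-e^{-2r}}\Big)
=\frac12\log\frac{u+e^{2r}-1}{u+1-e^{-2r}},
\end{equation}
with $\psi(0,0)=0$. Fix $\lambda>0$ and set
\begin{equation*}
\Lambda(R)=\psi\Big(R,\ \frac K\lambda\big(1-e^{-2R/K}\big)\Big),
\qquad R\ge0.
\end{equation*}
Theorem \ref{main} states that the supremum of $\CF$, over all noises
and powers with $C(\lambda P)=c$, is $\Lambda^{-1}(c)$. For
$K=\lambda=1$ this says that
\begin{equation}\label{single}
\CF\le\frac12\log\big(2e^{2C}-1\big),
\end{equation}
and that no smaller function of $C$ is a valid bound. The factor two
and the half bit are the two asymptotic regimes of (\ref{single}).
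Corollary \ref{constants} shows that both constants in (\ref{CY}) are
optimal for every $\lambda$, and that $K$ senders can gain up to
$\frac12\log(K+1)$.

Our starting point is the work of Alili and Wu \cite{aw} on the
transforms of Hibino, Hitsuda and Muraoka \cite{hhm}. Let $\alpha_t$ be
the inverse of the Gramian matrix of a vector of functions $f$ over
$[0,t]$. The Volterra transform with kernel $f^*(t)\alpha_tf(s)$
annihilates the drifts spanned by $f$. It is shown in \cite{aw} that
the coefficients of such a drift are recovered as the limit of
$\alpha_t\int_0^tf\,dX$, up to an error whose covariance is the
decreasing limit $\alpha_\infty$. In Section 2 we take these
coefficients to be the messages, and read both the powers and the rates
from $\alpha_t$. In Section 3 the noise, too, is built from a
non-canonical representation, which gives the lower bound. The matching
upper bound, valid for nonlinear codes, is proved in Section 4.

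\section{Goursat-Volterra transforms and feedback codes}

We write $\D$ for the open unit disc and $\|\cdot\|$ for the norm of
the Hardy space $H^2(\D)$.

\begin{Definition}
A filter is a function $H(z)=\sum_{k\ge0}h_kz^k$, with real
coefficients and $h_0=1$, which is holomorphic and has no zero in a
neighbourhood of $\overline{\D}$. The associated noise is
$Z_t=\sum_kh_ke_{t-2k}$, where the $e_t$ are independent standard
Gaussian variables.
\end{Definition}

This noise has variance $\|H\|^2$. Because $H(z^2)$ has no zero in
$\overline{\D}$, its innovation variance is $1$, so that
$\det\Gamma_n\ge1$. The inequality between the arithmetic and geometric
means gives
\begin{equation}\label{amgm}
C(P)\le\frac12\log\big(\|H\|^2+P\big).
\end{equation}
The odd and even parts of $Z$ are independent. We group the channel
uses in pairs, and identify a pair $(x,x')$ with $(x+ix')/\sqrt2$. This
gives a complex channel with the same power constraints. Its noise
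$\zeta$ is circular Gaussian with spectral density $|H|^2$.

Let $S\subset\D\setminus\{0\}$ be a set of $N$ points. For
$\theta\in\mathbb{C}^S$, consider
\begin{equation*}
y_t=\sum_{a\in S}\theta_a\,a^{-t}+\zeta_t,\qquad t\ge1.
\end{equation*}
Let $T$ be the lower triangular map which sends $(\zeta_t)_{t\ge1}$ to
its normalized innovations $(\xi_t)_{t\ge1}$. Let $f(t)$ be the row
vector obtained by applying $T$ to the sequences $(a^{-t})_{t\geq1}$,
$a\in S$, so that $(Ty)_t=f(t)\theta+\xi_t$. By Vandermonde's formula,
the Gramian matrix $m_t=\sum_{s\le t}f^*(s)f(s)$ has an inverse
$\alpha_t$ for $t\ge N$. We set
\begin{equation*}
\hat\theta(t)=\alpha_t\sum_{s\le t}f^*(s)(Ty)_s
=\theta+\alpha_t\sum_{s\le t}f^*(s)\xi_s .
\end{equation*}
The error $\hat\theta(t)-\theta$ does not depend on $\theta$ and has
covariance matrix $\alpha_t$. The discrete Goursat-Volterra transform
\begin{equation*}
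\Sigma(y)_t=y_t-\sum_{a\in S}a^{-t}\,\hat\theta_a(t-1),\qquad t>N,
\end{equation*}
therefore annihilates the exponentials. It will be the output of the
channel. We first estimate $\alpha_t$.

\begin{Lemma}\label{gm}
Let $t>N$, and let $p$ be a polynomial of degree less than $t$ with
$p(0)=0$. Then
\begin{equation*}
E\Big|\sum_{a\in S}a^{-t}p(a)\big(\hat\theta_a(t-1)-\theta_a\big)
\Big|^2\le\|pH\|^2 .
\end{equation*}
\end{Lemma}

\begin{proof}
The left hand side is $g\alpha_{t-1}g^*$, where $g$ is the row vector
$(a^{-t}p(a))_{a\in S}$. If $p(z)=\sum p_kz^k$, then
\begin{equation*}
\sum_kp_ky_{t-k}=g\theta+\sum_kp_k\zeta_{t-k},
\end{equation*}
and the last sum has variance $\|pH\|^2$. Write this linear form as
$\sum_{s<t}c_s(Ty)_s$. Then $|c|^2=\|pH\|^2$ and $g=cA$, where $A$ is
the matrix with rows $f(1),\dots,f(t-1)$. Since $A\alpha_{t-1}A^*$ is
an orthogonal projection, we get $g\alpha_{t-1}g^*\le|c|^2$.
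\end{proof}

\begin{Theorem}\label{coding}
Let $H$ be a filter, and let $S_1,\dots,S_K$ be disjoint, finite and
nonempty subsets of $\D\setminus\{0\}$ with union $S$. Assume that for
each $j$ there is $F_j\in H^2(\D)$ such that
\begin{equation*}
\|F_j\|^2\le P_j,\qquad F_j=H\ \hbox{ on }S_j,\qquad
F_j=0\ \hbox{ on }\{0\}\cup(S\setminus S_j).
\end{equation*}
Then, for the noise associated to $H$, we have
$\CF\ge\sum_{a\in S}\log(1/|a|)$.
\end{Theorem}

\begin{proof}
Fix a small $\eta>0$ and use the complex channel $n$ times. The message
of sender $j$ is $(\theta_a)_{a\in S_j}$, where $\theta_a$ ranges over
a square grid of mesh $(|a|+\eta)^n$ in the unit square. The sum of the
rates, per real channel use, is at least
$-\sum_{a\in S}\log(|a|+\eta)$. Put $\hat\theta(t)=0$ for $t<N$. At
time $t$, sender $j$ transmits
\begin{equation*}
x_j(t)=\sum_{a\in S_j}a^{-t}\big(\theta_a-\hat\theta_a(t-1)\big).
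\end{equation*}
The output is $y_t-\sum_aa^{-t}\hat\theta_a(t-1)$. By induction, the
receiver and all the senders can compute $y_t$ and $\hat\theta(t)$ from
the outputs up to time $t$. So this is a feedback code.

The function $F_j/H$ lies in $H^2(\D)$. It equals $1$ on $S_j$ and $0$
on $\{0\}\cup(S\setminus S_j)$. Take a long partial sum of its Taylor
series and correct it by Lagrange interpolation on $\{0\}\cup S$. We
obtain a polynomial $p$ with the same values on this set and with
$\|pH\|^2\le(1+\eta)P_j$. By Lemma \ref{gm},
$E|x_j(t)|^2\le(1+\eta)P_j$ for all $t$ beyond some $t_0$ which does
not depend on $n$. The energy spent up to time $t_0$ is bounded in $n$.
Hence, for large $n$, the power constraints are met if the senders stay
silent for a further $\lceil2\eta n\rceil$ uses.

Next, apply Lemma \ref{gm} with $t=n+1$ and a polynomial which equals
$1$ at $a$ and vanishes on the rest of $\{0\}\cup S$. It gives
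$(\alpha_n)_{a,a}=O(|a|^{2n})$. By Chebyshev's inequality, the grid
point nearest to $\hat\theta_a(n)$ is $\theta_a$ with probability
tending to one. We conclude by letting $\eta\to0$.
\end{proof}

\begin{Remark}
Codes of this type go back to Schalkwijk and Kailath \cite{sk}, to
Butman \cite{butman} for coloured noise, and to Ozarow \cite{ozarow}
and Kramer \cite{kramer} for several senders. Their relation to
interpolation and to Blaschke products appears in \cite{elia} and
\cite{kim10}. What matters below is that the number of points in $S$ is
at our disposal.
\end{Remark}

\section{On some extremal noises}

We shall first solve the interpolation problem of Theorem \ref{coding}
with a function $H_0$ which may vanish in $\D$. The following case of
Myrberg's formula for the Green function then removes the zeros at no
cost in rate.

\begin{Lemma}\label{myrberg}
Let $\Omega$ be $\D$ with finitely many nonzero points removed, and
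assume that $\Omega$ is invariant under conjugation. Let
$\pi:\D\to\Omega$ be the universal covering map with $\pi(0)=0$ and
$\pi'(0)>0$. Then $\pi$ has real Taylor coefficients, and
\begin{equation*}
\sum_{a:\ \pi(a)=w}\log\frac1{|a|}=\log\frac1{|w|},\qquad
w\in\Omega\setminus\{0\}.
\end{equation*}
\end{Lemma}

\begin{proof}
The first assertion follows from the uniqueness of $\pi$. Denote the
sum by $\nu(w)$. Jensen's formula, applied to
$(w-\pi)/(1-\bar w\pi)$, gives $\nu(w)\le\log(1/|w|)$. Locally $\nu$ is
a sum of positive harmonic functions, one for each branch of
$\pi^{-1}$, so it is harmonic on $\Omega\setminus\{0\}$. The difference
$\log(1/|w|)-\nu(w)$ lies between $0$ and $\log(1/|w|)$. It is bounded
near $0$, as one sees by keeping only the branch with $\pi^{-1}(0)=0$.
It thus extends harmonically to $\D$ and tends to zero at the unit
circle, so it vanishes.
\end{proof}

\begin{Theorem}\label{lower}
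For all $R>0$ and $\varepsilon>0$, there are a filter $H$ and equal
powers $P_1=\cdots=P_K$ such that
\begin{equation*}
\CF\ge R-\varepsilon\qquad\hbox{and}\qquad C(\lambda P)\le\Lambda(R).
\end{equation*}
\end{Theorem}

\begin{proof}
We proceed in two steps. 1) Put
\begin{equation*}
\rho=e^{-R/K},\quad b=e^{-R},\quad d=1-b^2,\quad
u=\frac K\lambda(1-\rho^2),\quad h=\frac u{u+d}.
\end{equation*}
Let $w_1,\dots,w_K$ be the $K$-th roots of $b$. They have modulus
$\rho$, and are the zeros of the Blaschke product
$B(z)=(b-z^K)/(1-bz^K)$. Define
\begin{equation}\label{H0}
H_0=h+\frac{1-h}b\,B,\qquad
F_j^0(z)=\frac{h\,z\,B(z)}{w_jB'(w_j)\,(z-w_j)} .
\end{equation}
We have $H_0(0)=1$ and $F_j^0(w_j)=H_0(w_j)=h$, while $F_j^0$ vanishes
at $0$ and at $w_k$ for $k\ne j$. On the unit circle $|B|=1$, and the
mean of $|z-w_j|^{-2}$ is $(1-\rho^2)^{-1}$. Furthermore,
$|w_jB'(w_j)|=Kb/d$. Thus $\|F_j^0\|^2=P/K$, where
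\begin{equation}\label{power}
P=\frac{h^2d^2}{b^2K(1-\rho^2)}=\frac{h^2d^2}{\lambda u\,b^2}.
\end{equation}
We take $P_j=P/K$. The function $B/b-1$ vanishes at $0$ and has squared
norm $d/b^2$. Since $d/b=2\sinh R$, it follows that
\begin{equation}\label{budget}
\begin{split}
\|H_0\|^2+\lambda P&=1+\frac d{b^2}\Big((1-h)^2+\frac{h^2d}u\Big)\\
&=1+\frac{d^2}{b^2(u+d)}=e^{2\Lambda(R)} .
\end{split}
\end{equation}

2) Let $\Omega$ be $\D$ without the zeros of $H_0$. It contains $0$ and
the points $w_j$, and Lemma \ref{myrberg} applies. So we can choose
finite nonempty sets $A_j\subset\pi^{-1}(w_j)$ with
\begin{equation*}
\sum_{j=1}^K\sum_{a\in A_j}\log\frac1{|a|}>R-\varepsilon .
\end{equation*}
For $\tau<1$ close enough to $1$, the sets $S_j=\tau^{-1}A_j$ lie in
$\D$ and satisfy the same inequality. Put
\begin{equation*}
H(z)=H_0\big(\pi(\tau z)\big),\qquad
F_j(z)=F_j^0\big(\pi(\tau z)\big).
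\end{equation*}
The function $H$ is holomorphic and has no zero for $|z|<1/\tau$. Its
coefficients are real and $H(0)=1$, so it is a filter. By Littlewood's
subordination theorem \cite[Theorem 1.7]{duren}, composition with a
holomorphic self-map of $\D$ fixing $0$ does not increase the norm of
$H^2(\D)$. Hence $\|H\|\le\|H_0\|$ and $\|F_j\|^2\le P_j$. The
interpolation conditions of Theorem \ref{coding} are inherited from
step 1), and we get $\CF\ge R-\varepsilon$. Finally, (\ref{amgm}) and
(\ref{budget}) give $C(\lambda P)\le\Lambda(R)$.
\end{proof}

\begin{Remark}
For $K=\lambda=1$ the covering map is explicit, and one finds
\begin{equation*}
H_0\big(\pi(z)\big)=\frac{\sinh R}{(\cosh R)^{(1+z)/(1-z)}-e^{-R}} .
\end{equation*}
This function has the singular inner factor $(\cosh R)^{-(1+z)/(1-z)}$.
It gives a non-canonical representation of a noise whose innovation
variance is $\cosh^2R$. After the dilation by $\tau$, the
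representation is canonical and the innovation variance drops to $1$.
The spectrum changes appreciably only in narrow and very deep notches.
The function $H_0$ gives a non-canonical representation too, but it has
a zero in $\D$, so by Hurwitz's theorem it is not a limit of filters.
This is why the covering is needed.
\end{Remark}

\begin{Remark}
The equally spaced points $w_j$ are those used for white noise in
\cite{kramer} and \cite{awkj}.
\end{Remark}

\section{Connections to the capacity without feedback}

We now show that no code does better. We begin with the properties of
$\psi$.

\begin{Lemma}\label{convex}
The function $\psi$ is continuous and convex on $[0,\infty)^2$, it is
nonincreasing in $u$, and $\psi(r,u)\ge r-\frac12\log(1+u)$. The
function $\Lambda$ is a convex increasing bijection of $[0,\infty)$.
\end{Lemma}

\begin{proof}
Monotonicity is clear from (\ref{psi}). So is continuity, since
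$0\le\psi(r,u)\le\psi(r,0)=r$. Let $x=2r>0$ and $u>0$, and write
$2\psi=\Psi=\log p-\log q$, with $p=u+e^x-1$ and $q=u+1-e^{-x}$. The
lower bound follows from $(1+u)p-e^xq=u^2$. Next,
\begin{gather*}
\Psi_{uu}=\frac1{q^2}-\frac1{p^2},\qquad
\Psi_{xu}=\frac{e^{-x}}{q^2}-\frac{e^x}{p^2},\\
\Psi_{xx}=\frac{e^x}p+\frac{e^{-x}}q+\frac{e^{-2x}}{q^2}
-\frac{e^{2x}}{p^2}.
\end{gather*}
Put $v=2\cosh x-2$ and $w=2\sinh x$. Then $w^2=v(v+4)$, $p-q=v$,
$p+q=2u+w$, $pq=u^2+uw+v$ and $e^xq+e^{-x}p=u(v+2)+w$. Consequently
$\Psi_{uu}>0$ and
\begin{equation*}
p^3q^3\big(\Psi_{xx}\Psi_{uu}-\Psi_{xu}^2\big)
=(p^2-q^2)(e^xq+e^{-x}p)-pq\,w^2=u^2v^2>0 .
\end{equation*}
So $\psi$ is convex. As $1-e^{-2R/K}$ is concave in $R$ and $\psi$ is
nonincreasing in $u$, the function $\Lambda$ is convex. It vanishes at
$0$ and is positive elsewhere, which gives the last assertion.
\end{proof}

For a general code the output is not Gaussian. We replace it by a white
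noise, using at each step the conditional quantile transform familiar
from posterior matching \cite{sf}. Below, $I$ stands for mutual
information and $\mathsf{h}$ for differential entropy.

\begin{Lemma}\label{quantile}
Let $\mathcal G$ be a $\sigma$-field, let $W$ take finitely many
values, and put $\mathcal H=\mathcal G\vee\sigma(W)$. Let
$Y=F+\sigma e$, where $F\in L^2(\mathcal H)$, $\sigma>0$ is a constant,
and $e$ is standard Gaussian and independent of $\mathcal H$. There is
a standard Gaussian variable $G$ such that:
\begin{itemize}
\item[{\bf (i)}] $E[FG]\ge2\sigma\sinh I(W;Y\mid\mathcal G)$;
\item[{\bf (ii)}] for any function $V$ of $W$ and any
$X\in L^2(\mathcal G\vee\sigma(V))$,
\begin{equation*}
E[XG]^2\le E[X^2]\,\big(1-e^{-2I(V;Y\mid\mathcal G)}\big).
\end{equation*}
\end{itemize}
\end{Lemma}

\begin{proof}
We may assume that $\sigma=1$. Let $\varphi$ and $\Phi$ be the standard
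Gaussian density and distribution function. Given $\mathcal G$, the
distribution function of $Y$ is a finite mixture
$M(y)=\sum_wq_w\Phi(y-F_w)$. Put $g=\Phi^{-1}\circ M$ and $G=g(Y)$.
Then $G$ is standard Gaussian and independent of $\mathcal G$. Given
$\mathcal G$, the map $g$ is a smooth increasing bijection of
$\mathbb R$, and $g(y)-y$ is bounded. The Gaussian isoperimetric
function $J=\varphi\circ\Phi^{-1}$ is concave, because $J''=-1/J$.
Hence
\begin{equation*}
\varphi(g)\,g'=M'=\sum_wq_wJ\big(\Phi(\cdot-F_w)\big)\le J(M)
=\varphi(g),
\end{equation*}
and the variable $U=-\log g'(Y)$ is nonnegative. From
$M'=\varphi(g)g'$ we also get
$\mathsf h(Y\mid\mathcal G)=\mathsf h(e)+E[U]$, that is
$E[U]=I(W;Y\mid\mathcal G)$.

We now use Gaussian integration by parts twice. In the variable $e$,
given $\mathcal H$, it gives $E[eG]=E[g'(Y)]$. In the variable $G$,
given $\mathcal G$, it gives $E[YG]=E[(g^{-1})'(G)]=E[1/g'(Y)]$. Thus
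$E[FG]=2E[\sinh U]$, and {\bf (i)} follows from the convexity of
$\sinh$ on $[0,\infty)$.

For {\bf (ii)}, let $\hat G=E[G\mid\mathcal G\vee\sigma(V)]$. Gaussian
laws maximize entropy for a given variance, so
\begin{equation*}
I(V;Y\mid\mathcal G)=\mathsf h(G)-\mathsf h(G\mid\mathcal G,V)
\ge-\frac12\log\big(1-E[\hat G^2]\big).
\end{equation*}
It remains to apply the Cauchy-Schwarz inequality to
$E[XG]=E[X\hat G]$.
\end{proof}

\begin{Theorem}\label{upper}
Every feedback code of length $n$ satisfies
\begin{equation*}
\Lambda\Big(\frac1nI(W;Y^n)\Big)\le C_n(\lambda P).
\end{equation*}
\end{Theorem}

\begin{proof}
Regard $X_j$, $Y$ and $Z$ as vectors of $\mathbb R^n$, and put
$Q=\lambda\sum_jE[X_jX_j^*]$, so that ${\rm tr}\,Q\le n\lambda P$.
Choose a lower triangular matrix $L$, with positive diagonal, such that
$L(\Gamma_n+Q)L^*$ is the identity. Write $X_j'=LX_j$, $Y'=LY$ and
$Z'=LZ$. The sequences $Y'$ and $Y$ generate the same filtration, and
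$X_j'(t)$ is still a function of $W_j$ and $Y^{t-1}$. Decompose
$Z_t'=\hat Z_t+\sigma_te_t$, where $\hat Z_t=E[Z_t'\mid Z^{t-1}]$ and
$e_t$ is standard Gaussian. By the choice of $L$, we have
\begin{equation}\label{unit}
\sigma_t^2+E[\hat Z_t^2]+\lambda\sum_jE[X_j'(t)^2]=1,\qquad
\prod_{t=1}^n\sigma_t^2=\frac{\det\Gamma_n}{\det(\Gamma_n+Q)} .
\end{equation}

Fix $t$. Since $\sigma(W,Y^{t-1})=\sigma(W,Z^{t-1})$, Lemma
\ref{quantile} applies to $Y_t'$, with $\mathcal G=\sigma(Y^{t-1})$ and
$F=\hat Z_t+\sum_jX_j'(t)$. Set
\begin{gather*}
r_t=I(W;Y_t\mid Y^{t-1}),\qquad r_{j,t}=I(W_j;Y_t\mid Y^{t-1}),\\
u_t=\frac1\lambda\sum_j\big(1-e^{-2r_{j,t}}\big).
\end{gather*}
We use {\bf (ii)} with $V=W$ for $\hat Z_t$, and with $V=W_j$ for
$X_j'(t)$. Together with {\bf (i)}, the Cauchy-Schwarz inequality and
(\ref{unit}), this yields
\begin{equation*}
2\sigma_t\sinh r_t\le E[FG]\le
(1-\sigma_t^2)^{1/2}\big(u_t+1-e^{-2r_t}\big)^{1/2}.
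\end{equation*}
In other words, $\psi(r_t,u_t)\le-\log\sigma_t$. Let a bar denote the
average over $1\le t\le n$. By Lemma \ref{convex} and the second
identity in (\ref{unit}), we obtain
$\psi(\bar r,\bar u)\le C_n(\lambda P)$.

The chain rule gives $n\bar r=I(W;Y^n)$ and $n\bar r_j=I(W_j;Y^n)$.
Because the messages are independent, $\sum_j\bar r_j\le\bar r$. By
concavity, $\bar u\le K(1-e^{-2\bar r/K})/\lambda$. As $\psi$ is
nonincreasing in $u$, we conclude that
$\Lambda(\bar r)\le\psi(\bar r,\bar u)\le C_n(\lambda P)$.
\end{proof}

We can now state the main result.

\begin{Theorem}\label{main}
Let $K\ge1$, $\lambda>0$ and $c>0$. The supremum of $\CF$, over all
noises and powers such that $C(\lambda P)=c$, is equal to
$\Lambda^{-1}(c)$. For one sender, this value is
\begin{equation*}
\frac12\log\frac{(1+\lambda)e^{2c}-1}\lambda .
\end{equation*}
\end{Theorem}

\begin{proof}
If a sum of rates $R$ is achievable, then Fano's inequality gives
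$\liminf I(W;Y^n)/n\ge R$. So $\Lambda(\CF)\le C(\lambda P)$ by Theorem
\ref{upper}. Conversely, apply Theorem \ref{lower} with
$R=\Lambda^{-1}(c)$, and then raise the powers until $C(\lambda P)=c$.
This does not decrease $\CF$, which is therefore at least
$\Lambda^{-1}(c)-\varepsilon$. For $K=1$, formula (\ref{psi}) reduces
to $e^{2\Lambda(R)}=(1+\lambda e^{2R})/(1+\lambda)$.
\end{proof}

\begin{Corollary}\label{constants}
With suprema taken over all noises and powers,
\begin{equation*}
\sup\frac{\CF}{C(\lambda P)}=1+\frac1\lambda,\qquad
\sup\big(\CF-C(\lambda P)\big)=\frac12\log\Big(1+\frac K\lambda\Big).
\end{equation*}
In particular, for one sender the gain can be arbitrarily close to half
a bit, and there is no constant $\lambda$ for which
$\CF(P)\le C(\lambda P)$ always holds. Moreover, whatever the number of
senders,
\begin{equation*}
\CF\le C(P)+\frac12\log\big(1+4C(P)\big).
\end{equation*}
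\end{Corollary}

\begin{proof}
By convexity, $\Lambda(R)/R$ is nondecreasing, and by (\ref{psi}) its
limit at $0$ is $\lambda/(1+\lambda)$. Lemma \ref{convex} gives
$R-\Lambda(R)\le\frac12\log(1+u)$, where
$u=K(1-e^{-2R/K})/\lambda\le K/\lambda$. By (\ref{psi}),
$R-\Lambda(R)$ tends to $\frac12\log(1+K/\lambda)$ as $R\to\infty$. The
two suprema now follow from Theorem \ref{main}. For the last
inequality, take $\lambda=1$ and $R=\CF$, and note that
$u\le2\CF\le4C(P)$.
\end{proof}

When $H_0$ has no zero, the covering is not needed and the supremum is
attained. This gives the feedback capacity of a family of channels with
coloured noise.

\begin{Corollary}\label{exact}
Let $R>0$ and $(1+e^{-R})^{-1}<h<1$, and define $H_0$ by
{\rm(\ref{H0})}. For the noise associated to $H_0$, and equal powers
with sum
\begin{equation*}
P=\frac{4h^2\sinh^2R}{K(1-e^{-2R/K})},
\end{equation*}
we have $\CF=R$.
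\end{Corollary}

\begin{proof}
Choose $\lambda$ so that $h=u/(u+d)$, in the notation of the proof of
Theorem \ref{lower}. Then $P$ is given by (\ref{power}). On
$\overline{\D}$ we have $|H_0|\ge h-(1-h)/b>0$, so $H_0$ is a filter.
Theorem \ref{coding}, with $S_j=\{w_j\}$, gives $\CF\ge R$. On the
other hand, Theorem \ref{main}, (\ref{amgm}) and (\ref{budget}) give
$\Lambda(\CF)\le C(\lambda P)\le\Lambda(R)$.
\end{proof}

\begin{Remark}
For $K=1$, Corollary \ref{exact} agrees with the formula for first
order noises in \cite{kim10}. The limiting case $h=1$ is the symmetric
channel with white noise. There the value is due to Ozarow
\cite{ozarow} for $K=2$, and to Kramer \cite{kramer} and Sula, Gastpar
and Kramer \cite{sgk} in general. The use of the inequality
$\sum_j\bar r_j\le\bar r$ in the proof of Theorem \ref{upper} is a form
of the dependence balance argument of \cite{thomas}, \cite{hw} and
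\cite{sgk}.
\end{Remark}

\begin{Remark}
For one sender, the upper bound alone can also be derived by the method
of \cite{cp} and \cite{cy}. One applies Minkowski's determinant
inequality to
\begin{equation*}
\lambda\,{\rm Cov}(Z+X)+{\rm Cov}(Z-\lambda X)
=(1+\lambda)\big({\rm Cov}(Z)+\lambda\,{\rm Cov}(X)\big).
\end{equation*}
In that case the essential point of Theorem \ref{main} is its
sharpness. For $K\ge2$, the proof uses equal powers to approach the
supremum. We do not claim that the bound is sharp when unequal ratios
$P_i/P_j$ are prescribed.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{aw} L. Alili and C.-T. Wu. Further results on some singular
linear stochastic differential equations. {\it Stochastic Process.
Appl.} 119 (2009), 1386--1399.

\bibitem{awkj} E. Ardestanizadeh, M. Wigger, Y.-H. Kim and T. Javidi.
Linear-feedback sum-capacity for Gaussian multiple access channels.
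{\it IEEE Trans. Inform. Theory} 58 (2012), 224--236.

\bibitem{butman} S. Butman. A general formulation of linear feedback
communication systems with solutions. {\it IEEE Trans. Inform. Theory}
15 (1969), 392--400.

\bibitem{cy} H. W. Chen and K. Yanagi. Refinements of the half-bit and
factor-of-two bounds for capacity in Gaussian channel with feedback.
{\it IEEE Trans. Inform. Theory} 45 (1999), 319--325.

\bibitem{cover} T. M. Cover. Conjecture: feedback doesn't help much. In
{\it Open Problems in Communication and Computation}, Springer, 1987.

\bibitem{cp} T. M. Cover and S. Pombra. Gaussian feedback capacity.
{\it IEEE Trans. Inform. Theory} 35 (1989), 37--43.

\bibitem{duren} P. L. Duren. {\it Theory of $H^p$ Spaces}. Academic
Press, 1970.

\bibitem{ebert} P. M. Ebert. The capacity of the Gaussian channel with
feedback. {\it Bell System Tech. J.} 49 (1970), 1705--1712.

\bibitem{elia} N. Elia. When Bode meets Shannon: control-oriented
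feedback communication schemes. {\it IEEE Trans. Automat. Control} 49
(2004), 1477--1488.

\bibitem{fs} D. Fay and O. Sabag. Feedback capacity of stationary
Gaussian channels: an optimal Schalkwijk-Kailath scheme.
arXiv:2609.12069, 2026.

\bibitem{hw} A. P. Hekstra and F. M. J. Willems. Dependence balance
bounds for single-output two-way channels. {\it IEEE Trans. Inform.
Theory} 35 (1989), 44--53.

\bibitem{hhm} Y. Hibino, M. Hitsuda and H. Muraoka. Construction of
noncanonical representations of a Brownian motion. {\it Hiroshima Math.
J.} 27 (1997), 439--448.

\bibitem{ihara} S. Ihara. Capacity of mismatched Gaussian channels with
and without feedback. {\it Probab. Theory Related Fields} 84 (1990),
453--471.

\bibitem{kim06} Y.-H. Kim. A counterexample to Cover's $2P$ conjecture
on Gaussian feedback capacity. {\it IEEE Trans. Inform. Theory} 52
(2006), 3792--3793.

\bibitem{kim10} Y.-H. Kim. Feedback capacity of stationary Gaussian
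channels. {\it IEEE Trans. Inform. Theory} 56 (2010), 57--85.

\bibitem{kramer} G. Kramer. Feedback strategies for white Gaussian
interference networks. {\it IEEE Trans. Inform. Theory} 48 (2002),
1423--1438.

\bibitem{ordentlich} E. Ordentlich. On the factor-of-two bound for
Gaussian multiple-access channels with feedback. {\it IEEE Trans.
Inform. Theory} 42 (1996), 2231--2235.

\bibitem{ozarow} L. H. Ozarow. The capacity of the white Gaussian
multiple access channel with feedback. {\it IEEE Trans. Inform. Theory}
30 (1984), 623--629.

\bibitem{pc} S. Pombra and T. M. Cover. Non white Gaussian multiple
access channels with feedback. {\it IEEE Trans. Inform. Theory} 40
(1994), 885--892.

\bibitem{sk} J. P. M. Schalkwijk and T. Kailath. A coding scheme for
additive noise channels with feedback, I. {\it IEEE Trans. Inform.
Theory} 12 (1966), 172--182.

\bibitem{sf} O. Shayevitz and M. Feder. Optimal feedback communication
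via posterior matching. {\it IEEE Trans. Inform. Theory} 57 (2011),
1186--1222.

\bibitem{sxh} J. Su, Y. Xu and G. Han. Variational characterization of
Gaussian feedback capacity: approximation and attainment.
arXiv:2609.15977, 2026.

\bibitem{sgk} E. Sula, M. Gastpar and G. Kramer. Sum-rate capacity for
symmetric Gaussian multiple access channels with feedback. {\it IEEE
Trans. Inform. Theory} 66 (2020), 2059--2076.

\bibitem{thomas} J. A. Thomas. Feedback can at most double Gaussian
multiple access channel capacity. {\it IEEE Trans. Inform. Theory} 33
(1987), 711--716.

\end{thebibliography}

\end{document}
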